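\documentclass[a4paper]{article}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\App}{\mathrm{App}}
\newcommand{\Bun}{\mathrm{Bun}}

\title{Zariski density of Schlesinger orbits of rank two logarithmic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
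Logarithmic connections with the same monodromy are related by Schlesinger transformations, which shift the local exponents by integers. We prove that on an arbitrary curve of genus $g$, the orbit of an irreducible rank two connection under the transformations at $2g+3$ or more poles is Zariski dense in the moduli space, apart from explicit exceptions. The bound $2g+3$ is optimal. In particular, the $\mathfrak{sl}_2$ Fuchsian systems with any given irreducible monodromy are Zariski dense among all systems with the same poles. In higher genus, finitely many copies of the chart $\App\times\Bun$ cover the moduli space outside the dihedral locus.
\end{abstract}

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$ and $D=t_1+\cdots+t_n$ a reduced divisor. Explicit descriptions of moduli spaces of logarithmic connections on $(C,D)$ are usually valid on a Zariski open subset only. In rank two, apparent singularities and underlying parabolic bundles give such a description. This is due to Loray--Saito \cite{LS} for $g=0$, to Fassarella--Loray--Muniz \cite{FLM} for $g=1$, and to Matsumoto \cite{Ma} for higher genus. One would like to know which monodromy representations occur in a given open subset. Each representation is carried by countably many connections, related by Schlesinger transformations \cite{JM}, so this is a question about the orbits of these transformations. For the open subset where the bundle on $\mathbb{P}^1$ is trivial, it is Hilbert's twenty-first problem, solved for irreducible representations by Bolibrukh \cite{Bo} and Kostov \cite{Ko}. Esnault--Viehweg \cite{EV} treated the open subset of semistable bundles in any genus. Schlesinger transformations also produce difference Painlev\'e equations \cite{AB}, and from that viewpoint we are asking for the algebraic relations satisfied by an individual solution. Irreducibility theorems for discrete Painlev\'e equations were obtained by Nishioka \cite{Nis} and Casale--Davy \cite{CD}. In this paper we answer the question for all Zariski open subsets at once, with no genericity assumption on the curve, the poles or the exponents.

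To state the result, write $D=D_1+D_0$ with $D_1=t_1+\cdots+t_m$, and fix $\mu_j\in\C$ for $j>m$. Let $M$ be the moduli space of stable logarithmic $SL_2$-connections with exponents $\pm\mu_j$ at $t_j$ for $j>m$, and with varying exponents $\pm\nu_i\neq0$ at $t_i$ for $i\leq m$. It is an irreducible variety of dimension $6g-6+2n+m$. The Schlesinger transformation $T_i$ replaces $\nu_i$ by $\nu_i+1$ and preserves the monodromy.

Let $x\in M$ satisfy $2\nu_i\notin\Z_{\leq0}$ for all $i\leq m$. Near $t_i$ it has a unique line of flat sections $z^{\nu_i}f(z)$ with $f$ holomorphic. We call $x$ \emph{degenerate} if these $m$ lines and all their analytic continuations form a set of at most two lines. An irreducible degenerate connection has dihedral monodromy.

\begin{theorem}\label{intro}(Theorem \ref{main})
Assume that $m\geq2g+3$. Let $x\in M$ be irreducible, with $\re\nu_i>0$ for $i\leq m$ and with non-scalar local monodromy at each point of $D_0$. Then the orbit
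\[
\{T_1^{k_1}\cdots T_m^{k_m}x\mid k_1,\ldots,k_m\geq0\}
\]
is Zariski dense in $M$ if and only if $x$ is not degenerate.
\end{theorem}

In every genus the statement fails for $m=2g+2$ (Remark \ref{sharp}). On $\mathbb{P}^1$, three poles suffice, however many other poles there are. Taking $m=n$ gives the following consequences.

\begin{corollary}\label{fibre}
Assume that $m=n\geq2g+3$, and let $\rho\colon\pi_1(C\setminus D)\to SL_2(\C)$ be irreducible. The connections with monodromy $\rho$ are Zariski dense in $M$, unless $\rho$ is induced from an \'etale double cover of $C$ and has no scalar local monodromy. In particular, for any distinct $t_1,\ldots,t_n\in\C$ with $n\geq3$ and any irreducible $\rho$, the Fuchsian systems $d+\sum A_i\,dz/(z-t_i)$ with monodromy $\rho$ are Zariski dense in
\[
\{(A_1,\ldots,A_n)\in\mathfrak{sl}_2^n\mid A_1+\cdots+A_n=0\}.
\]
\end{corollary}

\begin{corollary}\label{atlas}
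Assume that $g\geq1$ and $m=n\geq2g+3$. Fix $\nu$ with $2\nu_i\notin\Z$ and $\sum\pm\nu_i\notin\Z$ for all choices of signs, and let $M_\nu$ be the moduli space with these exponents. Then finitely many Schlesinger transforms of the chart $\App\times\Bun$ of \cite{Ma} cover all connections in $M_\nu$ that are not induced from an \'etale double cover of $C$.
\end{corollary}

We do not determine the orbit closures for $m\leq2g+2$ or in higher rank.

The proof studies an orbit closure at infinity, where connections become Higgs bundles, and it borrows several known ideas. We use decaying flat sections along trajectories as in Gaiotto--Moore--Neitzke \cite{GMN}. The coincidences of section 3 are modeled on the folding of maps to trees, see \cite{Sk} and \cite{KNPS}. The slow motion of spectral curves in section 4 is a discrete analogue of the Whitham dynamics of \cite{Ta}, written with the real-normalized differentials of \cite{GK}. Section 5 uses variational formulas of Rauch type and the linear Kneser theorem of Mirandola--Z\'emor \cite{MZ}.

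Section 2 recalls the moduli spaces and the transformations $T_i$. In section 3, we show that certain identities between decaying sections force a covering of $C$ that cannot exist when $m\geq2g+3$. In section 4, we deduce differential constraints on the spectral curves at the boundary of an orbit closure. In section 5, we show that only the full family of spectral curves satisfies these constraints, and we prove the theorem.

\section{Logarithmic connections}

We write $K$ for the canonical bundle of $C$, and $z$ for a local coordinate centered at the point under consideration. Except in Remark \ref{sharp}, we assume $m\geq2g+3$.

\subsection{Moduli spaces}

\begin{definition}
Let $\hbar\in\C$. An \emph{$\hbar$-connection} is a triple $(E,\nabla,\nu)$. Here $E$ is a rank two bundle with trivial determinant, $\nabla\colon E\to E\otimes K(D)$ is a trace-free operator with $\nabla(fs)=\hbar\,s\otimes df+f\nabla s$, and $\nu\in\C^m$. The residue of $\nabla$ is required to have eigenvalues $\pm\nu_i$ at $t_i$ for $i\leq m$, and $\pm\hbar\mu_j$ at $t_j$ for $j>m$.
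\end{definition}

Semistable $\hbar$-connections have a quasi-projective coarse moduli space $\cM$ \cite{Si}, on which $\C^*$ acts by rescaling $(\hbar,\nabla,\nu)$. The space $M$ is the locus of stable points with $\hbar=1$ and all $\nu_i\neq0$. It is the image of an open subset of the moduli space of parabolic connections with small weights. The latter is smooth over the space of exponents, and its general fiber is irreducible of dimension $6g-6+2n$ \cite[Theorem 2.1 and section 5]{In}. For $(g,n)=(0,3)$ this fiber is the single hypergeometric connection. Hence $M$ is irreducible of dimension $6g-6+2n+m$.

On the Higgs locus $\cM_0=\{\hbar=0\}$ we write $\varphi$ for $\nabla$. The Hitchin map
\[
h\colon\cM_0\longrightarrow\cQ=\bigl\{(q,\nu)\mid q\in H^0(K^2(2D_1+D_0)),\ q=(\nu_i^2z^{-2}+\cdots)dz^2\text{ at }t_i\ (i\leq m)\bigr\}
\]
is given by $q=-\det\varphi$. Its target is an affine space of dimension $3g-3+n+m$. The map $h$ is proper \cite{Ni}. Its general fiber is a torsor under the Prym variety of the spectral curve, which has dimension $3g-3+n$ \cite{BNR}.

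\subsection{Schlesinger transformations}

Suppose that $2\nu_i\notin\{0,-\hbar\}$. The eigenline of the residue for $-\nu_i$ extends uniquely to a line subbundle of $E|_{2t_i}$ preserved by $\nabla_{z\partial_z}$. Let $f$ be a local section generating it. We define $T_i(E,\nabla,\nu)$ by replacing $E$ near $t_i$ with $\cO z^{-1}f+zE$, and $\nu_i$ with $\nu_i+\hbar$. This is a composite of two elementary transformations and a twist. If also $2\nu_i\neq-2\hbar$, the same construction for the other eigenvalue inverts it.

Thus $T_i$ is a $\C^*$-equivariant isomorphism between Zariski open subsets of the stable locus of $\cM$. Its domain contains all irreducible points with $2\nu_i\notin\{0,-\hbar,-2\hbar\}$. For $\hbar=0$ it preserves $h$, and it translates the Prym torsor by the difference of the two points over $t_i$. For $\hbar\neq0$ it does not change the connection outside $t_i$. It preserves the line of flat sections $z^\chi f(z)$, where $\chi=\pm\nu_i/\hbar$, and changes $\chi$ into $\chi\pm1$, provided that neither number lies in $\frac12\Z_{\leq0}$.

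\begin{lemma}\label{component}
Let $x\in M$ be irreducible with all $\re\nu_i>0$. The Zariski closure of its orbit has an irreducible component $Z$ which dominates $\C^m$ through $\nu$ and is birationally invariant under $T_1^r,\ldots,T_m^r$ for some $r\geq1$.
\end{lemma}

\begin{proof}
The exponents of the orbit are Zariski dense in $\C^m$, so some component is dominant. Every component contains points of the orbit, and hence meets the domain of $T_i$. Since $T_i$ maps the orbit into itself and is an open immersion on its domain, it permutes the dominant components of largest dimension.
\end{proof}

\section{Asymptotics of flat sections}

\subsection{Decaying sections}

Let $(q,\nu)\in\cQ$ with $q\neq0$. The zeros of $q$ and the points of $D_0$ are called \emph{singular points}. Let $Y$ be the complement of $D$ and the singular points. On its universal cover $\tilde Y$ we fix a primitive $w$ of $\sqrt q$. The \emph{ray} $(y,\theta)$ is the maximal path from $y\in\tilde Y$ along which $w$ moves in the direction $e^{i\theta}$.

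Suppose that all $\nu_i\neq0$. A ray is \emph{regular} if it converges to a point of $D_1$. Regularity and the homotopy class of a regular ray are stable under small changes of $y$, $\theta$ and $q$. A direction is \emph{good} if no segment in that direction joins two singular points. All but countably many directions are good. In a good direction every ray is regular or ends at a singular point, and the rays issuing from singular points cut $Y$ into finitely many strips \cite[section 3]{BS}.

Consider a sequence of $\hbar_k$-connections, $\hbar_k\neq0$, which converges inside a holomorphic family to a Higgs bundle $(E,\varphi,\nu)$ with $q=-\det\varphi$. Put $N=1/\hbar_k$ and assume that $N/|N|\to\zeta$. We usually omit the index $k$. Choose a smooth Hermitian metric on the family. For a nonzero flat section $\psi$ of $N\nabla_k$ on $\tilde Y$, set
\[
[\psi]_y=|N|^{-1}\log|\psi(y)|.
\]

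Let $(y,\theta)$ be a regular ray with $\re(\zeta e^{i\theta})\neq0$, and let $\lambda=\pm dw$ be the branch of $\sqrt q$ with $\re(\zeta\lambda)>0$ along it. At the endpoint of the ray, let $\chi$ be the local exponent with $\chi/N\to-\operatorname{res}\lambda$. Then $\re(\chi\log z)\to-\infty$ along the ray, and the distance from $\chi$ to the negative real axis is at least a constant times $|N|$. So there is a unique line of flat sections $z^\chi f(z)$, which we denote by $\ell(y,\theta)$. It is locally constant in $(y,\theta)$ and depends holomorphically on the connection.

\begin{lemma}\label{WKB}
\begin{itemize}
\item[(1)] For arbitrary $\nu$, suppose that a branch $\lambda$ of $\sqrt q$ is single-valued on a closed path in $Y$, and $\re(\zeta\lambda)>0$ along it. Then the trace of the monodromy along this path is unbounded.
\item[(2)] Let $0\neq\psi\in\ell(y,\theta)$. Locally uniformly for $y'$ near the straight line containing the ray, $\C\psi(y')$ converges to the $\lambda$-eigenline of $\varphi$, and
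\[
[\psi]_{y'}-[\psi]_y\longrightarrow-\re\Bigl(\zeta\int_y^{y'}\lambda\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parametrize the path by arc length $t$, and use a frame that diagonalizes $\varphi$. The flatness equation becomes
\[
d\psi/dt=|N|\bigl(\operatorname{diag}(-c(t),c(t))+o(1)\bigr)\psi,\qquad c=\zeta\lambda(\partial_t),\quad\inf\re c>0.
\]
The error is uniform on a regular ray, because the residue of $\varphi$ has distinct eigenvalues and $d\log z/dt$ is bounded.

Given $\epsilon>0$, for large $k$ the cone $|\psi^1|\leq\epsilon|\psi^2|$ is preserved and exponentially expanded in forward time. This proves (1). The cone $|\psi^2|\leq\epsilon|\psi^1|$ has the same property in backward time. On a ray, exactly one line of solutions stays in the second cone, and all other solutions are unbounded. This line is $\ell(y,\theta)$. Applying this to the neighboring parallel rays gives the first assertion of (2). The second follows by integrating the flatness equation.
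\end{proof}

Suppose that both rays $(y,\theta)$ and $(y,\theta+\pi)$ are regular, and let $\psi_+,\psi_-$ span the corresponding lines. By Lemma \ref{WKB} they are uniformly transversal at $y$. Hence, up to factors bounded independently of $k$,
\begin{equation}\label{diag}
|c_+\psi_+(y)+c_-\psi_-(y)|\asymp\max_\pm|c_\pm\psi_\pm(y)|,\qquad
|\psi_+\wedge\psi_-|\asymp|\psi_+(y)|\,|\psi_-(y)|.
\end{equation}
The Wronskian $\psi_+\wedge\psi_-$ is independent of $y$.

\subsection{Coincidences and coverings}

A \emph{good disc} is a holomorphic family $x(\eta)$, $|\eta|\ll1$, of stable $\hbar$-connections with the following properties.
\begin{itemize}
\item $\hbar=\eta^l$ for some $l\geq1$.
\item The numbers $\nu_i(0)$ are linearly independent over $\mathbb{Q}$.
\item For almost all $\eta$, the connection $\hbar^{-1}x(\eta)$ is nondegenerate and has non-scalar local monodromy at each point of $D_0$.
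\end{itemize}
We fix a good disc and let $q$ be the quadratic differential of $x(0)$.

\begin{definition}
A \emph{coincidence} is a map $\sigma$ between two small discs in $\tilde Y$ such that $w\circ\sigma=w$ and, for every $y$ in its domain,
\[
\max_{\psi}\bigl|[\psi]_y-[\psi]_{\sigma y}\bigr|\longrightarrow0\qquad(\eta\to0).
\]
A singular point $p$ is \emph{transparent} if the rotation about $p$ through the flat angle $2\pi$ is a coincidence near $p$.
\end{definition}

Germs of coincidences are closed under composition, inversion and conjugation by deck transformations.

\begin{lemma}\label{continuation}
Let $\sigma$ be a coincidence.
\begin{itemize}
\item[(1)] If $(y,\theta)$ and $(\sigma y,\theta)$ are regular, then $\ell(y,\theta)=\ell(\sigma y,\theta)$ for all large $N$ in any closed sector on which $\re(Ne^{i\theta})\neq0$.
\item[(2)] Every analytic continuation of $\sigma$ in $\tilde Y$ is a coincidence.
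\end{itemize}
\end{lemma}

\begin{proof}
(1) We treat the case $\re(Ne^{i\theta})>0$, the other being the same. Choose $\theta_1<\theta<\theta_2$ close to $\theta$. For small $\epsilon$, the large $N$ satisfying $\re(Ne^{i\theta_j})\geq\epsilon|N|$ for $j=1$ or $j=2$ form a sector of opening greater than $\pi$. On this sector the two lines have generators $\psi,\psi'$, holomorphic in $N$, with $|\psi(y)|\asymp|\psi'(\sigma y)|\asymp1$.

Move from $y$ a short distance in the direction $\theta_j$, to a point $y_j$. By Lemma \ref{WKB}, $\psi(y_j)$ and $\psi'(\sigma y_j)$ are exponentially small. So is $\psi'(y_j)$, because $\sigma$ is a coincidence. Thus $\psi\wedge\psi'=O(e^{-c|N|})$ on the whole sector, for some $c>0$. By the Phragm\'en--Lindel\"of principle it vanishes identically.

(2) It suffices to treat the case where $\sigma$ extends to a Euclidean disc and is a coincidence on an open subset of it. Let $y$ be a point of the disc. Choose a line through $y$, of direction $\theta$, which meets the open subset at a point $y_0$ and such that the four rays from $y$ and $\sigma y$ in the directions $\theta,\theta+\pi$ are regular. By (1), the lines through $y$ and $\sigma y$ have the same sections $\psi_\pm$. If $\re(\zeta e^{i\theta})\neq0$, Lemma \ref{WKB} gives
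\[
[\psi_\pm]_y-[\psi_\pm]_{\sigma y}=[\psi_\pm]_{y_0}-[\psi_\pm]_{\sigma y_0}+o(1)=o(1).
\]
Now apply (\ref{diag}). Two choices of $\theta$ cover all $\zeta$.
\end{proof}

\begin{proposition}\label{opaque}
For a good disc, no singular point at which $q$ has even order is transparent.
\end{proposition}

\begin{proof}
Step 1: some singular point is not transparent. Fix a good direction $\theta$. Let $\Lambda$ be the set of all lines $\ell(y,\theta)$ and $\ell(y,\theta+\pi)$, for large $N$ in a fixed sector. It is invariant under the monodromy, and it contains an eigenline of the local monodromy at each point of $D_1$. For almost all $N$, these local monodromies have distinct eigenvalues. So $|\Lambda|=2$ would make the connection degenerate. Hence $|\Lambda|\geq3$ for almost all $N$ in the sector.

When $y$ crosses a ray issuing from a singular point $p$, one of its two lines is unchanged. The old and new values of the other belong to two rays from $p$ which differ by the rotation through $2\pi$. If every singular point were transparent, Lemma \ref{continuation}(1) would give $|\Lambda|=2$.

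Step 2: every coincidence projects to the identity of $Y$. Let $X$ be the Riemann surface of germs of local isometries of $Y$ that are induced by coincidences. It has source and target maps $\pi_1,\pi_2\colon X\to Y$ with $\pi_1^*q=\pi_2^*q$. We first bound their fibers.

Take finitely many germs with source $y$, and a path from $y$ to a non-transparent point $p$. The values of $w$ at singular points form a countable set. We choose the path so that its development avoids this set before the endpoint. Then all the germs continue along the path. The image path of each germ ends at a non-transparent singular point, since otherwise the rotation about $p$ would be a composite of coincidences. The germ is determined by that point and the direction of arrival, for which there are only finitely many possibilities. Hence the fibers of $\pi_1$, and by symmetry those of $\pi_2$, have bounded cardinality.

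By Lemma \ref{continuation}(2), a path in $Y$ can fail to lift through $\pi_1$ only when its image under $\pi_2$ runs into a singular point. Since $\pi_2$ has bounded degree, $X$ has only finitely many ends of this kind. So $\pi_1$ is a finite covering outside a finite set. Therefore $X$ has a compactification $\bar X$, to which both maps extend. The resulting algebraic equivalence relation has a quotient $\pi\colon C\to C'$, of degree $d$, say.

Consider a point of $\bar X$ over $(t_i,t)$ with $i\leq m$. Since $\pi_1^*q=\pi_2^*q$, we have $t=t_j$ for some $j\leq m$, and $\nu_i/\nu_j\in\mathbb{Q}$. Hence $j=i$. Thus $\pi$ is totally ramified along $D_1$, and
\[
2g-2\geq-2d+m(d-1).
\]
If $d\geq2$, this gives $m\leq2g+2$. So $d=1$.

Step 3: conclusion. Let $p$ be transparent of even order. If the order is positive, the cone angle exceeds $2\pi$, contradicting Step 2. If the order is zero, then $p\in D_0$ and the rotation is the deck transformation given by a loop around $p$. By Lemma \ref{continuation}, its monodromy fixes every line in $\Lambda$. It is therefore scalar, contrary to the definition of a good disc.
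\end{proof}

\section{The boundary of an orbit closure}

Let $x$ be a nondegenerate connection satisfying the hypotheses of Theorem \ref{intro}, and let $Z$ and $r$ be as in Lemma \ref{component}. Let $\cZ$ be the closure of $\C^*\cdot Z$ in $\cM$, and put $\cZ_0=\cZ\cap\cM_0$. Then $h(\cZ_0)$ is a closed cone in $\cQ$.

\subsection{Spectral curves at infinity}

\begin{lemma}\label{dominant}
The projection $\nu\colon h(\cZ_0)\to\C^m$ is dominant.
\end{lemma}

\begin{proof}
For $(E,\nabla,\nu)\in M$, the limit of $\epsilon\cdot(E,\nabla,\nu)$ as $\epsilon\to0$ exists and lies in the compact set $h^{-1}(0)$. It is $(E,0,0)$ if $E$ is semistable. Otherwise it is the graded Higgs bundle of the Harder--Narasimhan filtration. Fix a compact neighborhood $W$ of $h^{-1}(0)$ in $\cM$.

Let $x_0\in Z$ be a point of the orbit and let $\kappa\in\Z_{>0}^m$. Put $x_k=\prod_iT_i^{rk\kappa_i}x_0\in Z$. For large $k$ we have $x_k\notin W$, so $\epsilon_kx_k\in\partial W$ for some $\epsilon_k>0$. Since $\nu$ is bounded on $W$, we have $\epsilon_k\to0$. A subsequence converges to a point of $\cZ_0$ with $q\neq0$ and $\nu=c\kappa$ for some $c\geq0$. As $\cM$ is a GIT quotient, a further subsequence converges in the family over the parameter scheme.

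Suppose that $c=0$. Then $q$ has finite area. By Poincar\'e recurrence for the horizontal flow of $\sqrt q$, there is a closed path as in Lemma \ref{WKB}(1). This is impossible, since all $x_k$ have the same monodromy. Hence the image of $\nu$ contains every $\kappa\in\Z_{>0}^m$.
\end{proof}

Choose a component $B$ of $h(\cZ_0)$ dominating $\C^m$. By the residue theorem, its general $q$ is not a square. Take a smooth Zariski open subset of $B$ which avoids the other components, and on which all $\nu_i\neq0$, $q$ is not a square, and the multiplicities of the zeros and the orders along $D_0$ are constant. Let $B^\circ$ be a connected finite \'etale cover of it on which the zeros are labeled.

For $b\in B^\circ$, let $\Sigma$ be the smooth connected double cover of $C$ on which $\lambda=\sqrt q$ is defined. Let $s_i^\pm$ be the point over $t_i$ where $\lambda$ has residue $\pm\nu_i$, and put $P=\sum_{i\leq m}(s_i^++s_i^-)$. For $v\in T_bB^\circ$, let $q_v$ be the derivative of $q$. The map $v\mapsto q_v/2\lambda$ identifies $TB^\circ$ with a subbundle of the bundle
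\[
F=H^0(\Sigma,K_\Sigma(P))^-
\]
of anti-invariant forms. We use this identification from now on.

\begin{definition}
Let $u_i\in F$ be the form with purely imaginary periods whose only poles are $s_i^\pm$, with residues $\pm1$. Let $G_i$ be the anti-invariant real function on $\Sigma\setminus\{s_i^\pm\}$ with $dG_i=\re u_i$.
\end{definition}

Both depend real-analytically on $b$.

\subsection{The slow motion of the spectral curve}

\begin{proposition}\label{slow}
For all $b\in B^\circ$ and $i\leq m$, the form $u_i$ belongs to $T_bB^\circ$, and $G_i$ vanishes at every point of $\Sigma$ over a singular point.
\end{proposition}

\begin{proof}
In the normalization of $\cZ$, take a general point of a divisor lying over $\cZ_0$ and dominating $B$. There are local coordinates $(\tau,\eta)$ with $\hbar=\eta^l$. In the irreducible analytic space $Z\cap\{2\nu_i\notin\Z_{\leq0}\}$, the connections which are degenerate or have a scalar local monodromy along $D_0$ form a closed analytic subset. It is proper, because $Z$ contains points of the orbit. By Fubini's theorem and Lemma \ref{dominant}, almost every $\tau$ defines a good disc. By analyticity, it suffices to treat $b=h(x(0))$ for a good disc $x(\eta)$ in $\cZ$. We take a sequence $\eta\to0$ with $N/|N|\to\zeta$.

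Step 1: we apply $T_i$ about $s|N|$ times. All points of the compact set $h^{-1}(b)$ are irreducible, so $T_i^{\pm1}$ is defined near it. Extend $h$ locally to holomorphic maps on $\cM$, and patch these by a partition of unity to a map $\tilde h$. Since $h\circ T_i=h$ on $\cM_0$, we have $\tilde h\circ T_i^{\pm1}-\tilde h=O(\hbar)$ near $h^{-1}(b)$.

By properness of $h$ and induction on $|j|$, the points $T_i^jx(\eta)$ with $|j|\leq s_0|N|$ stay in a fixed compact neighborhood of $h^{-1}(b)$, if $s_0>0$ is small. For real $s$ with $0<|s|<s_0$, put
\[
x^s=T_i^{r\lfloor s|N|/r\rfloor}x(\eta)\in\cZ.
\]
A subsequence converges to a Higgs bundle over a point $b_s\in B^\circ$ with $b_s-b=O(s)$. At $b_s$ the $i$-th exponent is $\nu_i+s\bar\zeta$, and the other exponents are unchanged. The constants do not depend on $\zeta$ or on the sequence.

The connections $x(\eta)$ and $x^s$ have the same flat sections and the same Wronskians. We write $[\psi]^s_y$ and $\lambda_s$ for the quantities attached to the sequence $x^s$. For small $s$, a given regular ray deforms to a regular ray for $b_s$. By section 2.2, the two rays have the same line $\ell$.

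Step 2: the form $\re\zeta(\lambda_s-\lambda)$ is exact. Let $\Sigma'$ be obtained from $\Sigma$ by removing small discs over $D$ and the singular points. It is connected, and $\lambda_s$ is defined on it for small $s$. Near a point of $\Sigma'$, choose a direction in which both rays are regular and $\re(\zeta\lambda)>0$. Finitely many such choices serve all points and all $\zeta$. Put
\[
H(y)=[\psi_+]_y-[\psi_+]^s_y.
\]
By Lemma \ref{WKB}, the increments of $H$ converge to the integrals of $\re\zeta(\lambda_s-\lambda)$. By (\ref{diag}), replacing $\psi_+$ with $\psi_-$ changes $H$ into $-H+o(1)$, and
\[
|H(y)|=\max_\psi\bigl|[\psi]_y-[\psi]_y^s\bigr|+o(1).
\]
So, up to $o(1)$, two local choices $H,H'$ differ by a constant and have the same absolute value. Their limiting increments are not identically zero, because $\lambda_s\neq\lambda$. Hence $H-H'=o(1)$. It follows that the functions $H$ converge to an anti-invariant function $H_s$ on $\Sigma'$ with $dH_s=\re\zeta(\lambda_s-\lambda)$.

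Any limit of $\zeta(\lambda_s-\lambda)/s$ as $s\to0$ belongs to $T_bB^\circ$. It has the same residues as $u_i$ and purely imaginary periods, so it equals $u_i$. This proves the first assertion. It also shows that
\begin{equation}\label{first}
\zeta(\lambda_s-\lambda)=su_i+o(s),\qquad H_s=sG_i+o(s),
\end{equation}
uniformly in $\zeta$ and in the sequence.

Step 3: the values at singular points. Over a point of odd order, $G_i$ vanishes by anti-invariance. Suppose that $G_i$ does not vanish over a singular point $p$ of even order. We show that $p$ is transparent, which contradicts Proposition \ref{opaque}.

Fix two non-parallel good directions, and let $\theta$ be the one for which $|\re\zeta e^{i\theta}|$ is larger. Take four consecutive rays $\gamma_0,\ldots,\gamma_3$ from $p$ in $\tilde Y$, in the directions $\theta+j\pi$. Let $\lambda_j$ be the branch with $\re(\zeta\lambda_j)>0$ along $\gamma_j$, and let $p_j\in\Sigma$ be the corresponding point over $p$. Normalize a generator $\psi_j$ of the line of $\gamma_j$ by
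\[
[\psi_j]_y\longrightarrow-\re\Bigl(\zeta\int_p^y\lambda_j\Bigr),
\]
for $y$ on $\gamma_j$ or in the two adjacent sectors. Then
\begin{equation}\label{wronski}
|\psi_j\wedge\psi_{j+1}|=e^{o(|N|)},\qquad|\psi_j\wedge\psi_{j+2}|\leq e^{o(|N|)}.
\end{equation}
The equality follows from (\ref{diag}). For the inequality, evaluate the Wronskian at a point $y\in\gamma_{j+1}$. The estimates for $\psi_j$ and $\psi_{j+2}$ extend to $y$ by Gronwall's inequality, and we then let $y$ approach $p$.

The sections normalized in the same way for $x^s$ have the form $c_j\psi_j$. Let $p_s$ be the deformed singular point. For a fixed $y\in\gamma_j$ lying in $\Sigma'$, (\ref{first}) gives
\[
\lim|N|^{-1}\log|c_j|=H_s(y)-\re\zeta\Bigl(\int_{p_s}^y\lambda_s-\int_p^y\lambda\Bigr)=sG_i(p_j)+o(s).
\]
Since the order of $p$ is even, $p_j=p_{j+2}$. Choose a small $s$ with $sG_i(p_j)>0$ and apply (\ref{wronski}) to $x^s$. We obtain
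\[
|\psi_j\wedge\psi_{j+2}|\leq e^{-c|N|}\qquad(j=0,1),
\]
where $c>0$ is independent of the sequence.

Consequently $\psi_{j+2}=c_j'\psi_j+c_j''\psi_{j+1}$, with $|c_j'|=e^{o(|N|)}$ and $|c_j''|\leq e^{-c|N|+o(|N|)}$. Let $\sigma$ be the rotation through $2\pi$, and let $y$ lie between $\gamma_0$ and $\gamma_1$ within flat distance $c/4$ of $p$. For $j=0,1$, the numbers $[\psi_j]_y$ and $[\psi_{j+2}]_{\sigma y}$ have the same limit, of absolute value at most $c/4$. By (\ref{diag}), the norms at $y$ and $\sigma y$ agree up to a factor $e^{o(|N|)}$. Every sequence $\eta\to0$ has a subsequence to which this argument applies. So $p$ is transparent.
\end{proof}

\section{Density of Schlesinger orbits}

We now deduce from Proposition \ref{slow} that $B=\cQ$.

\subsection{The subbundle generated by the slow motion}

Let $\bH=H^1(\Sigma\setminus P)^-$ and $\bH_1=H^1(\Sigma)^-$. Then $\bH$ is a variation of mixed Hodge structure of geometric origin on $B^\circ$, with Hodge bundle $F$, and $\bH/\bH_1$ is constant. The forms $u_i$ are a basis of $F\cap\bar F$. After a finite \'etale cover, the Zariski closure $\mathbf G$ of the monodromy group is connected.

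We use three standard facts. The image of $\mathbf G$ in $GL(\bH_1)$ is reductive \cite{De}. At a Hodge generic point, $\mathbf G$ is a normal subgroup of the Mumford--Tate group \cite[Theorem 1]{An}. The monodromy invariants of an admissible variation form a constant mixed Hodge substructure \cite{SZ}.

\begin{lemma}\label{hull}
There is a subvariation of Hodge structure $A\subset\bH_1$ with the following properties.
\begin{itemize}
\item[(1)] The classes of the $u_i$ in $\bH/A$ are flat.
\item[(2)] The holomorphic bundle $U=(F\cap A)\oplus\bigoplus_i\C u_i$ is contained in every algebraic subbundle of $F$ which contains all $u_i$. In particular $U\subset TB^\circ$.
\item[(3)] If $A=\bH_1$, then the classes $s_i^+-s_i^-$ generate a Zariski dense subgroup of the geometric generic Prym variety.
\end{itemize}
\end{lemma}

\begin{proof}
The kernel $\mathbf U$ of $\mathbf G\to GL(\bH_1)$ is a subspace of $\operatorname{Hom}(\bH/\bH_1,\bH_1)$. By normality it is a Hodge substructure at Hodge generic points. So the sum $A$ of the images of its elements is a subvariation.

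On $\bH/A$ the group $\mathbf G$ acts through a reductive quotient. The invariants therefore surject onto $\bH/\bH_1$. They form a constant mixed Hodge structure, so they contain a flat class in $F\cap\bar F$ with any given residues. Such a class is unique in $\bH/A$, which proves (1). Thus $U$ is the intersection of $F$ with a flat subbundle, and it is holomorphic.

Let $F'\subset F$ be an algebraic subbundle containing the $u_i$. Trivialize $\bH$ on the universal cover of $B^\circ$. The pairs $(b,b')$ with $F_b+\bar F_{b'}=\bH$ form a connected open set. On it, the condition $F_b\cap\bar F_{b'}\subset F'_b$ is holomorphic in $b$ and antiholomorphic in $b'$. It holds on the diagonal, hence everywhere.

Take for $b'$ the translates of $b$, and pass to the Zariski closure. We find that $F_b\cap\gamma\bar F_b\subset F'_b$ for all $\gamma\in\mathbf G(\C)$ with $F_b+\gamma\bar F_b=\bH$. For $\gamma=1+\beta$ with $\beta\in\mathbf U$, this intersection contains $u_i+\beta(u_i)^{1,0}$. This proves (2).

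Finally, suppose that nonzero multiples of all $s_i^+-s_i^-$ lie in a proper abelian subvariety. Over a finite cover, the extension $\bH$ then splits modulo the homology of that subvariety. So $A\neq\bH_1$, which proves (3).
\end{proof}

\subsection{Velocities of the zeros}

Let $2a$ be the rank of $A$. For a zero $p\notin D$ of $q$, let $\dot p(v)$ be its velocity in the direction $v\in TB^\circ$, written in a local coordinate. Let $R$ be the set of those $p$ for which $\dot p$ does not vanish identically on $U$. We work at a general point $b$, and put
\[
V=\{(\dot p(v))_{p\in R}\mid v\in U_b\}\subset\C^R.
\]
If all velocities of $v$ vanish, then $q_v/q$ is constant. Hence
\begin{equation}\label{dimV}
\dim V\geq a+m-1.
\end{equation}
Apply Lemma \ref{hull}(2) to the kernel of $\dot p$, shrinking $B^\circ$ if necessary. It shows that each $p\in R$ is moved by some $u_i$. So a general linear combination of the $u_i$ has a velocity vector $\mathbf u\in V$ with no zero coordinate.

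Let $k_p$ be the multiplicity at $p$ of $q$, viewed as a section of $K^2(2D_1+D_0)$. Set
\[
\delta=4g-4+m+n-|R|=\sum_{p\in R}(k_p-1)+\sum_{p\notin R}k_p.
\]
Let $\Omega=H^0(K^2(D))$, and let $\Omega'\subset\Omega$ consist of those $\omega$ for which $\omega/\lambda$ is holomorphic on $\Sigma$. This imposes $\lfloor k_p/2\rfloor$ conditions at $p\notin D$ and $\lceil k_p/2\rceil$ conditions at $p\in D_0$. Hence $\dim\Omega/\Omega'\leq\delta$. Define
\[
\Phi\colon\C^R\longrightarrow\Omega^*,\qquad\Phi(c)(\omega)=\sum_{p\in R}k_pc_p\,\omega(p).
\]
We multiply vectors in $\C^R$ coordinatewise, and write $V\cdot V$ for the span of the products.

\begin{lemma}\label{rank}
\begin{itemize}
\item[(1)] For $v\in U_b$ and $i\leq m$, the image under $\Phi$ of $(\dot p(v)\dot p(u_i))_p$ is a functional of the form $\omega\mapsto\int_C\omega\,\overline{q_{v'}}/|q|$ with $v'\in F\cap A$. In particular $\dim\Phi(\mathbf uV)\leq a$.
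\item[(2)] $\dim\Phi(V\cdot V)\leq a+\dim\Omega/\Omega'\leq a+\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Derivatives along $B^\circ$ are taken at fixed points of $C$.

(1) The antiholomorphic derivative $v'=\bar\partial_vu_i$ lies in $F\cap A$ by Lemma \ref{hull}(1). The vector field $\xi=(\partial_vG_i)/\lambda$ descends to $Y$. Differentiating $dG_i=\re u_i$ gives
\[
\bar\partial\xi=\overline{q_{v'}}/4|q|.
\]
Near a zero $p\notin D$ of order $k$, write $\lambda=c(z-p)^{k/2}(1+\cdots)dz$. By both assertions of Proposition \ref{slow},
\[
G_i=\re\int_p^zu_i=\re\bigl((z-p)^{k/2}f\bigr),\qquad f|_{z=p}=-c\,\dot p(u_i),
\]
where $f$ is holomorphic in $z$ and smooth in $b$. Hence
\[
\xi=\Bigl(\frac{k\,\dot p(v)\,\dot p(u_i)}{4(z-p)}+O(1)\Bigr)\partial_z.
\]
At a point of $D_0$, which does not move, the same computation gives $\xi=O(z)\partial_z$. This also holds along $D_1$, where $\partial_vG_i$ is bounded. Now apply Stokes' theorem to the $(1,0)$-form $\xi\omega$.

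(2) Let $v,v'\in U_b$. Extend $v'$ to a holomorphic section of $U$ with constant residues. The form $\partial_vv'$ is of the second kind, and its class lies in $A$. Its only poles are at the simple zeros in $R$. At such a point its primitive begins with $\frac12c\,\dot p(v)\dot p(v')(z-p)^{-1/2}$.

Every $\omega\in\Omega'$ vanishes at the multiple zeros. By the residue formula, $\Phi((\dot p(v)\dot p(v'))_p)(\omega)$ is therefore a fixed multiple of the cup product of $\partial_vv'$ and $\omega/\lambda$. It vanishes when $\omega/\lambda$ is orthogonal to $A$, and this imposes $a$ conditions on $\Omega'$.
\end{proof}

Put $\cL=K^{-1}(R-D)$, a line bundle of degree $2g-2+m-\delta$. Consider the cohomology sequence of $K^{-1}(-D)\subset\cL$. By Serre duality, it identifies $\ker\Phi$ with $H^0(\cL)$, embedded by evaluation on $R$, and $\operatorname{coker}\Phi$ with $H^1(\cL)$. For $X\subset R$, let $d(X)$ be the dimension of the projection $V|_X$ of $V$ to $\C^X$.

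\begin{lemma}\label{clifford}
We have $H^1(\cL)=0$ and $\delta\leq g$. If $d(X)\leq m-2$, then
\[
|X|\leq\max\{d(X)+g,\ 2d(X)-1\}-\delta.
\]
\end{lemma}

\begin{proof}
Multiply by $\mathbf u$ the vectors of $V$ that vanish on $X$. By (\ref{dimV}) and Lemma \ref{rank}(1),
\[
h^0(\cL(-X))\geq\dim V-d(X)-a\geq m-1-d(X).
\]
For $X=\emptyset$ the right side exceeds $g$. So $\cL$ is nonspecial, $h^0(\cL)=g-1+m-\delta$, and $\delta\leq g$.

If $\cL(-X)$ is nonspecial, Riemann--Roch gives $|X|\leq d(X)+g-\delta$. If it is special and $d(X)\leq m-2$, Clifford's theorem gives
\[
2(m-2-d(X))\leq2g-2+m-\delta-|X|.
\]
Since $m\geq2g+3$, this yields $|X|\leq2d(X)-1-\delta$.
\end{proof}

\begin{proposition}\label{full}
We have $B=\cQ$ and $A=\bH_1$.
\end{proposition}

\begin{proof}
Step 1: we decompose $S=V\cdot V$. The algebra $\{c\in\C^R\mid cS\subset S\}$ is spanned by the characteristic functions of the blocks of a partition $R=R_1\sqcup\cdots\sqcup R_J$. Put $\hat V=\bigoplus_jV|_{R_j}$, so that $V\subset\hat V$ and $\hat V\cdot\hat V=S$. The linear Kneser theorem \cite[Theorem 3.3]{MZ} states that nonzero subspaces $W,W'\subset\C^R$ satisfy
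\[
\dim WW'\geq\dim W+\dim W'-\dim\{c\mid cWW'\subset WW'\}.
\]
We apply it with $W=W'=\hat V$, and combine it with Lemma \ref{rank}(2) and (\ref{dimV}):
\begin{equation}\label{chain}
\dim\hat V+\sum_j(d(R_j)-1)\leq\dim S\leq a+\delta+h^0(\cL)\leq\dim V+g.
\end{equation}

Step 2: many blocks are single points. Let $X_1$ be the union of the blocks with $d(R_j)\geq2$. By (\ref{chain}), $d(X_1)\leq2g$, so Lemma \ref{clifford} gives $|X_1|\leq4g-\delta$.

Let $X_2$ be the union of the blocks with $d(R_j)=1$ and $|R_j|\geq2$. There are at most $g$ such blocks, since a union of $g+1$ of them would violate Lemma \ref{clifford}. The same lemma then gives $|X_2|\leq2g$. So the number of one-point blocks is at least
\[
|R|-6g+\delta=m+n-2g-4\geq2g+2.
\]

Step 3: all blocks are single points. The residue theorem for $(q_v/q)\alpha$ shows that every $c\in V$ satisfies
\begin{equation}\label{abel}
\sum_{p\in R}k_pc_p\,\alpha(p)=0\qquad(\alpha\in H^0(K)).
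\end{equation}
By Step 2, these $g$ conditions are independent on $\hat V$. Hence $\dim\hat V\geq\dim V+g$, and equality holds throughout (\ref{chain}). It follows that $d(R_j)=1$ for all $j$, and that
\[
\ker\Phi\subset S,\qquad\dim\Phi(S)=a+\delta,\qquad\dim\Omega/\Omega'=\delta.
\]
In particular $H^0(\cL)$ has rank at most one on each block. But $\deg\cL\geq2g+1$, so $\cL$ separates points. Thus all blocks are single points, $S=\C^R$, and $V$ is the whole subspace defined by (\ref{abel}). As $\Phi$ is surjective, $a=\dim\Omega-\delta=\dim\Omega'$. Therefore $A=\bH_1$.

Step 4: $\delta=0$. Suppose that $\delta>0$. Let $\Theta\subset\Omega$ be the annihilator of the functionals in Lemma \ref{rank}(1), that is, the orthogonal of $\Omega'$ for the pairing $\int_C\omega\bar\omega'/|q|$. It has dimension $\delta$. It depends only on $q$, and does so real-analytically. Let $R'\subset R$ be the set of simple zeros in $R$. Then $|R\setminus R'|\leq\delta$, and
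\[
|R'|\geq4g-4+m+n-2\delta>\deg K^2(D).
\]

By Step 3, the members of $B$ with the same zeros as $q$ outside $R'$ fill a dense open subset of the linear system $q\cdot H^0(\cO(R'))$. This system has no base points, so its monodromy is transitive on $R'$. Hence, for general $b$, either all points of $R'$ are common zeros of $\Theta$ or none is. The first case is excluded by the degree. Choose $\omega\in\Theta$ with no zero on $R'$.

By Lemma \ref{rank}(1), the vector $(k_p\dot p(u_i)\omega(p))_p$ annihilates $V$. Since $V$ is defined by (\ref{abel}), there are $\alpha_i\in H^0(K)$ with $\dot p(u_i)\omega(p)=\alpha_i(p)$ for all $p\in R$. Whenever $\sum c_i\alpha_i=0$, the velocity vector of $\sum c_iu_i$ vanishes on $R'$. These vectors span a space of dimension at least $m-g-1>g$, supported on at most $\delta\leq g$ points. This is a contradiction.

Thus $\delta=0$. The Euler vector field of the cone $B$ moves no zero, so
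\[
\dim B\geq\dim V+1=|R|-g+1=3g-3+m+n=\dim\cQ.\qedhere
\]
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Assume that $m\geq2g+3$. Let $x\in M$ be irreducible, with $\re\nu_i>0$ for $i\leq m$ and with non-scalar local monodromy at each point of $D_0$. Its orbit under $T_1,\ldots,T_m$ is Zariski dense in $M$ if and only if $x$ is not degenerate.
\end{theorem}

\begin{proof}
Suppose that $x$ is not degenerate. By Proposition \ref{full}, $\cZ_0$ meets the geometric generic fiber of $h$. The intersection is closed and invariant under translation by the classes $r(s_i^+-s_i^-)$. By Lemma \ref{hull}(3) it is the whole fiber. Hence
\[
\dim Z=\dim\cZ-1\geq\dim\cZ_0\geq(3g-3+n+m)+(3g-3+n)=\dim M.
\]
Since $M$ is irreducible, $Z=M$.

Suppose that $x$ is degenerate. The monodromy permutes the two lines through a rank one local system $\varepsilon$ of order two, unramified along $D_1$. Near $t_i$, $i\leq m$, the two lines are spanned by $z^{\nu_i}f$ and $z^{-\nu_i}f'$, where $f,f'$ is a frame of $E$. They define a nonzero flat section of $\mathcal{E}nd^0(E)\otimes\varepsilon$, with poles only along $D_0$. The same holds at every point of the orbit, with the same pole orders. The existence of such a section is a Zariski closed condition on $M$. It does not hold everywhere, because $m\geq3$ and so the monodromies around $t_1$ and $t_2$ can be chosen freely.
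\end{proof}

\begin{remark}\label{sharp}
Let $\iota$ be an involution of $C$ with quotient $\mathbb{P}^1$, and let $D_1$ be its fixed locus, so that $m=2g+2$. Take $D_0=\emptyset$ if $g\geq1$. If $g=0$, take for $D_0$ a free orbit of $\iota$, with equal exponents. The pull-back $x$ of a general connection on $\mathbb{P}^1$ with poles on the image of $D$ is irreducible and nondegenerate. Every $T_i$ commutes with $\iota^*$, so the orbit of $x$ consists of $\iota$-invariant connections. Up to finitely many choices these descend to $\mathbb{P}^1$, so they form a subvariety of dimension at most $\frac12\dim M$. Hence the bound $2g+3$ is optimal for every $g$.
\end{remark}

\subsection{Riemann--Hilbert fibers and charts}

\begin{proof}[Proof of Corollary \ref{fibre}]
Choose an eigenline of each local monodromy of $\rho$. If these lines and their translates number at most two, then $\rho$ is induced from a double cover which is unramified over $D$. If some local monodromy is scalar, the line at that point can be chosen to have more than two translates. So, outside the stated exception, there is a choice giving more than two lines.

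Choose $\nu_i$ with positive real part such that $e^{2\pi\sqrt{-1}\nu_i}$ is the eigenvalue on the $i$-th line. Extend the flat bundle over $t_i$ by a frame $f,f'$ in which a basis of flat sections reads
\[
z^{\nu_i}f,\qquad z^{-\nu_i}f'+c\,z^{\nu_i}(\log z)f.
\]
Here the first section spans the chosen line, and $c=0$ unless $2\nu_i\in\Z$. This gives a nondegenerate point of $M$ with monodromy $\rho$, and Theorem \ref{main} applies.

For the last assertion, $\mathbb{P}^1$ has no connected \'etale double cover, and triviality of $E$ is a nonempty Zariski open condition on $M$. The set of systems with monodromy $\rho$ is invariant under conjugation, so its density follows from density in $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{atlas}]
Perform an upper elementary transformation at $t_1$ and twist by $\cO((g-1)t_1)$. Uniformly in $\nu$, this identifies $M_\nu$ with a moduli space of parabolic connections whose determinant has degree $2g-1$. Let $V_0$ be the open set of parabolic bundles defined in \cite[Proposition 5.4]{Ma}. The condition that the underlying parabolic bundle lies in $V_0$ defines a nonempty Zariski open subset $M^0\subset M$. By \cite[Theorem 5.6]{Ma}, for each $k\in\Z^n$ the map $\App\times\Bun$ identifies $M^0\cap M_{\nu+k}$ with the complement of the incidence variety in $\mathbb{P}^{3g-3+n}\times V_0$.

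By the assumptions on $\nu$, all points of $M_\nu$ are irreducible, and each $T^k=\prod_iT_i^{k_i}$ is an isomorphism $M_\nu\to M_{\nu+k}$. We may therefore assume that all $\re\nu_i>0$. By Theorem \ref{main}, the open sets $T^{-k}(M^0\cap M_{\nu+k})$ cover all nondegenerate points of $M_\nu$. Since $M_\nu$ is noetherian, finitely many of them suffice.
\end{proof}

\begin{thebibliography}{KNPS}
\bibitem[An]{An} Y. Andr\'e, Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part, Compositio Math. 82 (1992), 1--24.
\bibitem[AB]{AB} D. Arinkin and A. Borodin, Moduli spaces of d-connections and difference Painlev\'e equations, Duke Math. J. 134 (2006).
\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, Spectral curves and the generalised theta divisor, J. Reine Angew. Math. 398 (1989).
\bibitem[Bo]{Bo} A. A. Bolibrukh, On sufficient conditions for the positive solvability of the Riemann--Hilbert problem, Math. Notes 51 (1992).
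\bibitem[BS]{BS} T. Bridgeland and I. Smith, Quadratic differentials as stability conditions, Publ. Math. IH\'ES 121 (2015).
\bibitem[CD]{CD} G. Casale and D. Davy, Galois groupoid and confluence of difference equations, preprint, 2020.
\bibitem[De]{De} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IH\'ES 40 (1971).
\bibitem[EV]{EV} H. Esnault and E. Viehweg, Semistable bundles on curves and irreducible representations of the fundamental group, Contemp. Math. 241 (1999).
\bibitem[FLM]{FLM} T. Fassarella, F. Loray and A. Muniz, On the moduli of logarithmic connections on elliptic curves, arXiv:2008.11767.
\bibitem[GMN]{GMN} D. Gaiotto, G. Moore and A. Neitzke, Wall-crossing, Hitchin systems, and the WKB approximation, Adv. Math. 234 (2013).
\bibitem[GK]{GK} S. Grushevsky and I. Krichever, The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces, Surv. Differ. Geom. 14 (2009).
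\bibitem[In]{In} M. Inaba, Moduli of parabolic connections on a curve and the Riemann--Hilbert correspondence, J. Algebraic Geom. 22 (2013).
\bibitem[JM]{JM} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, Physica D 2 (1981).
\bibitem[KNPS]{KNPS} L. Katzarkov, A. Noll, P. Pandit and C. Simpson, Harmonic maps to buildings and singular perturbation theory, Comm. Math. Phys. 336 (2015).
\bibitem[Ko]{Ko} V. P. Kostov, Fuchsian linear systems on $\mathbb{CP}^1$ and the Riemann--Hilbert problem, C. R. Acad. Sci. Paris 315 (1992).
\bibitem[LS]{LS} F. Loray and M.-H. Saito, Lagrangian fibrations in duality on moduli spaces of rank 2 logarithmic connections over the projective line, Int. Math. Res. Not. (2015).
\bibitem[Ma]{Ma} T. Matsumoto, Birational description of moduli spaces of rank two logarithmic connections, arXiv preprint, 2021.
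\bibitem[MZ]{MZ} D. Mirandola and G. Z\'emor, Critical pairs for the product Singleton bound, IEEE Trans. Inform. Theory 61 (2015). Numbering as in arXiv:1501.06419.
\bibitem[Nis]{Nis} S. Nishioka, Irreducibility of discrete Painlev\'e equation of type $D_7^{(1)}$, Funkcial. Ekvac. 60 (2017).
\bibitem[Ni]{Ni} N. Nitsure, Moduli space of semistable pairs on a curve, Proc. London Math. Soc. 62 (1991).
\bibitem[Si]{Si} C. Simpson, Moduli of representations of the fundamental group of a smooth projective variety I, Publ. Math. IH\'ES 79 (1994).
\bibitem[Sk]{Sk} R. Skora, Splittings of surfaces, J. Amer. Math. Soc. 9 (1996).
\bibitem[SZ]{SZ} J. Steenbrink and S. Zucker, Variation of mixed Hodge structure I, Invent. Math. 80 (1985).
\bibitem[Ta]{Ta} K. Takasaki, Spectral curves and Whitham equations in isomonodromic problems of Schlesinger type, Asian J. Math. 2 (1998).
\end{thebibliography}

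\end{document}
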